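\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Sharp interior H\"older regularity]
{Sharp interior H\"older regularity for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $(dd^c u)^n=f\,dV$ with $f\in L^p$, $1<p<\infty$, and
$\alpha$-H\"older boundary values. On every pseudoconvex domain of finite type, and more
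generally on every $\cC^1$ domain where smooth data have H\"older continuous solutions,
$u$ is locally H\"older continuous with exponent $\min(\alpha,2/(nq))$, where $1/p+1/q=1$,
however small the exponent at the boundary may be. If the boundary is only Lipschitz, the
exponent is $\min(\alpha,2/(nq),1/2)$. Both values are optimal. We also obtain estimates
up to the boundary in terms of the Diederich-Forn{\ae}ss index.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Om$ is a bounded domain in $\C^n$, $n\ge2$, and
$\delta(z)=\operatorname{dist}(z,\partial\Om)$. For $\phi\in\cC^0(\partial\Om)$ and
$f\ge0$ we write $u(\Om,\phi,f)$ for the solution of
$$
MA(\Om,\phi,f):\quad\left\{\begin{array}{l}
u\in PSH(\Om)\cap\cC^0(\Ob),\\
u=\phi\text{ on }\partial\Om,\\
(dd^cu)^n=f\,dV\text{ in }\Om.
\end{array}\right.
$$
Here $dd^c=2i\partial\bar\partial$, and the Monge-Amp\`ere operator acts on
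plurisubharmonic (psh) functions in the sense of [BT 2]. We fix $1<p\le\infty$, define
$q$ by $1/p+1/q=1$, and measure densities by the weak $L^p$ norm
$$
\|f\|_{p,\infty}:=\sup_{|E|>0}|E|^{-1/q}\int_Ef\,dV\ \le\ \|f\|_{L^p},
$$
where $|E|$ is the Lebesgue measure of $E$. The H\"older class of exponent $\alpha$ is
denoted by $Lip_\alpha$ (it is $\cC^{1,\alpha-1}$ if $1<\alpha\le2$), and its seminorm by
$[\,\cdot\,]_\alpha$.

Suppose first that $\Om$ is strongly pseudoconvex and $\phi\in Lip_\alpha(\partial\Om)$.
E.~Bedford and B.A.~Taylor [BT 1] proved that $u(\Om,\phi,0)\in Lip_{\alpha/2}(\Ob)$, and
S.~Ko{\l}odziej [K] solved the problem for $f\in L^p$. V.~Guedj, S.~Ko{\l}odziej and
A.~Zeriahi [GKZ] showed that this solution has every H\"older exponent below
$\min(\alpha/2,2/(nq+1))$, provided $\Delta u(\Om,\phi,0)$ has finite mass. Later papers
dispense with this proviso or allow weakly pseudoconvex domains; see [Ch], [BKPZ], [HT],
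[HZ 1], [BB]. The exponents then deteriorate with the geometry. For instance, on lineally
convex domains of finite type $m$, and for $\alpha\le1$, A.~Banik and G.~Bharali [BB] obtain
the exponents below $\min(\alpha\nu/m,2\nu^2/m)$, where $\nu=1/(nq+1)$.

On compact K\"ahler manifolds the problem has recently been settled. The bound $2/(nq+1)$
of [DDGHKZ] was raised to $2/(nq)$ by Y.~Hu and B.~Zhou [HZ 2], who report an independent
announcement by N.~McCleerey. X.~Jin, J.~Liu and X.~Zhang [JLZ] reached the exponent
$2/(nq)$ itself, for weak $L^p$ densities.

In a domain, the loss from $\alpha$ to $\alpha/2$, or to $\alpha/m$, does occur at the
boundary. When $f^{1/n}$ is regular, better interior estimates are classical in the ball
[BT 1], in smooth strongly pseudoconvex domains [Kr] and in convex domains [B 2]. Their
proofs differentiate or translate the density. We show that the loss never reaches the
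interior, for $L^p$ densities and on a much larger class of domains.

We say that $\Om$ satisfies {\it condition} (D) if there are $\rho\in\cC^0(\Ob)$ and a
nondecreasing function $\chi>0$ such that
$$
\rho-|z|^2\in PSH(\Om),\qquad -\chi(\delta)^2\le\rho<0\ \text{ in }\Om,\qquad
\int_0^1\chi(t)\,\frac{dt}{t}<\infty .
$$
This holds as soon as $u(\Om,-|z|^2,0)$ exists and is H\"older continuous on $\Ob$ with
some exponent: add $|z|^2$ to it. So (D) is satisfied whenever a theorem like that of [GKZ]
holds at all. In particular it holds on all smooth pseudoconvex domains of finite type (see
[HK], or Remark 4.2). It also allows logarithmic moduli of continuity, and it implies that
$MA(\Om,\phi,f)$ is solvable for all the data considered here.

\begin{thmA}
Let $0<\g<1$, $\g\le2/(nq)$. Assume one of the following:
\begin{itemize}
\item[(a)] $\Om$ satisfies {\rm(D)} and has $\cC^1$ boundary;
\item[(b)] $\Om$ satisfies {\rm(D)}, has Lipschitz boundary, and $\g\le1/2$;
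\item[(c)] $\Om$ is convex.
\end{itemize}
If $\phi\in Lip_\g(\partial\Om)$, $\|f\|_{p,\infty}<\infty$ and $u$ solves
$MA(\Om,\phi,f)$, then
$$
|u(w)-u(z)|\le C\left([\phi]_\g+\|f\|_{p,\infty}^{1/n}\right)
\left(\frac{|w-z|}{\min(\delta(z),\delta(w))}\right)^{\g}
$$
for all $z,w\in\Om$, where $C=C(\Om,p,\g)$.
\end{thmA}

Thus for $\phi\in Lip_\alpha$ and $p<\infty$ the interior exponent is
$\min(\alpha,2/(nq))$ in cases (a) and (c), and $\min(\alpha,2/(nq),1/2)$ in case (b). None
of the terms in these minima can be increased, and if the boundary is merely H\"older
continuous no positive exponent works for all domains (Examples 4.3--4.5).

Our second result concerns regularity up to the boundary, on which no smoothness is
assumed. Let $\eta(\Om)$ be the Diederich-Forn{\ae}ss index, i.e.\ the supremum of the
$\eta\in(0,1]$ such that some continuous psh function on $\Om$ is comparable to
$-\delta^\eta$.

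\begin{thmB}
Let $0<\g<\eta(\Om)$, $\g\le2/(nq)$, and $\|f\|_{p,\infty}<\infty$. Then $MA(\Om,\phi,f)$
has a solution in $Lip_\g(\Ob)$ if and only if $\phi$ is the boundary value of a function
in $PSH(\Om)\cap Lip_\g(\Ob)$.
\end{thmB}

The index is positive on Lipschitz pseudoconvex domains ([DF], [H]). It equals $1$ on
convex domains, on strongly pseudoconvex domains, and on smooth domains of finite type [S].
Hence, for $p<\infty$, we get $u(\Om,0,f)\in Lip_{2/(nq)}(\Ob)$ on every bounded convex
domain. Together with [BB, Theorem 1.4], Theorem B raises the exponent of [BB] quoted above
to $\min(\alpha/m,2/(nq))$. In the setting of [GKZ], with no hypothesis on
$u(\Om,\phi,0)$, the exponent is $\min(\alpha/2,2/(nq))$ on $\Ob$ and improves to
$\min(\alpha,2/(nq))$ inside; Remark 3.4 describes the transition.

We do not treat the exponent $\g=1$, which could only arise for $n=2$, $p=\infty$. We also
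do not know whether (D) can be dropped from (a) and (b).

\section{A stability estimate}

We shall use the comparison principle [BT 2] and the following theorem from [K], which is
elementary for $m=1$. If $\B\subset\C^m$ is a ball, $r>1$ and $0\le g\in L^r(\B)$, then
$u(\B,0,g)$ exists and
\begin{equation}\label{kol}
-C\|g\|_{L^r}^{1/m}\le u(\B,0,g)\le0,
\end{equation}
where $C$ depends only on $m$, $r$ and the radius. Let $u_i=u(\Om,\phi_i,f_i)$, $i=1,2$,
and $\B\supset\Ob$. Comparing $u_1+u(\B,0,|f_1-f_2|)$ with $u_2$, and vice versa, gives
\begin{equation}\label{cont}
\|u_1-u_2\|_{L^\infty}\le\|\phi_1-\phi_2\|_{L^\infty}+C\|f_1-f_2\|_{L^r}^{1/n}.
\end{equation}
Since $\|f\|_{L^r}\le C\|f\|_{p,\infty}$ for $r<p$, we have in particular
\begin{equation}\label{osc}
\osc u(\Om,\phi,f)\le 2\osc\phi+C\|f\|_{p,\infty}^{1/n}.
\end{equation}
By [B 1], $MA(\Om,\phi,f)$ is solvable if $\Om$ is hyperconvex, $f\in\cC^0(\Ob)$, and
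$\phi$ extends to a function in $PSH(\Om)\cap\cC^0(\Ob)$. By \eqref{cont} and
approximation, the same holds when $\|f\|_{p,\infty}<\infty$. Under (D) the domain is
hyperconvex and a smooth $\phi$ has the psh extension $\phi+A\rho$ for large $A$, so
\eqref{cont} gives a solution for every continuous $\phi$.

The stability estimate of [GKZ] bounds $\sup(v-u)$ by an integral norm of $\max(v-u,0)$.
We replace that norm by a lower bound for the real Laplacian of $v$.

\begin{thm}
Let $D$ be an open subset of a ball of radius $R$, and let
$u,v\in PSH(D)\cap\cC^0(\overline D)$ satisfy $v\le u$ on $\partial D$. Assume that
$(dd^cu)^n=f\,dV$ with $\|f\|_{p,\infty}\le1$, and that $\Delta v\ge\kappa$ on $\{v>u\}$
in the sense of distributions, for a constant $\kappa>0$. Then
$$
\sup_D\,(v-u)\le C\kappa^{-1/(nq-1)},\qquad C=C(n,p,R).
$$
\end{thm}

The proof uses three lemmas. They follow the slicing method of [JLZ, Section 2], where the
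hypothesis is instead that the planar slices of $\{v>u\}$ are thin at a given scale.

We centre the ball at the origin. For $s>0$ set $E_s=\{v-u>s\}\Subset D$ and $y(s)=|E_s|$.
Given a unit vector $e$, take unitary coordinates $z=(z_1,z')$ in which $e=(1,0)$, and let
$\Delta_e$ be the Laplacian in $z_1$. By Fubini's theorem, the positive measure
$\Delta_eu$ is the integral against $dV(z')$ of the planar measures $\Delta u(\cdot,z')$,
and likewise for $v$. Let $\mu_s(z')$ be the mass that $\Delta u(\cdot,z')$ gives to the
slice of $E_s$ over $z'$. This is a lower semicontinuous, integrable function of $z'$.

\begin{lem}
For $1\le r<\infty$ and $s,h>0$,
$$
\|\mu_{s+h}\|_{L^r(\C^{n-1})}\le C(n,r,R)\,h^{1-n}\,y(s)^{1/q}.
$$
\end{lem}

\begin{proof}
The function $\mu_{s+h}$ vanishes outside the ball $\B'\subset\C^{n-1}$ of radius $R$, so
we may assume $r>1$. Let $g\ge0$ be continuous on $\overline{\B'}$, with norm at most $1$
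in $L^{r/(r-1)}$. By \eqref{kol} there is a continuous psh function $\psi(z')$ with
$-1\le\psi\le0$ and $(dd^c\psi)^{n-1}=c\,g\,dV(z')$, where $c=c(n,r,R)>0$. Put
$w=v-s+h\psi$ and $G=\{w>u\}$, so that $E_{s+h}\subset G\subset E_s$.

The function $w_\e=\max(w-\e,u)$ equals $u$ outside a compact subset of $G$. By Stokes'
theorem, $dd^cu\wedge(dd^cw_\e)^{n-1}$ and $(dd^cu)^n$ have the same mass in $G$. Since
$w_\e\to w$ uniformly on $G$,
$$
\int_Gdd^cu\wedge(dd^cw)^{n-1}\le\int_G(dd^cu)^n\le y(s)^{1/q}.
$$
On the other hand,
$$
dd^cu\wedge(dd^cw)^{n-1}\ge h^{n-1}dd^cu\wedge(dd^c\psi)^{n-1}
=c\,h^{n-1}g(z')\,\Delta_eu .
$$
Hence $c\,h^{n-1}\int g\,\mu_{s+h}\,dV(z')\le y(s)^{1/q}$, and we take the supremum over
$g$.
\end{proof}

\begin{lem}
Let $a,b$ be continuous subharmonic functions on an open set $U\subset\C$, with
$G=\{b>a\}\Subset U$, and put $\mu=\int_G\Delta a$. Then $\int_G\Delta b\le\mu$, and for
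all $h>0$, $k\ge0$,
$$
|\{b-a>h\}|\le C_k\,(\mu/h)^k\,|G|.
$$
\end{lem}

\begin{proof}
Both $a$ and $b$ belong to $W^{1,2}_{loc}(U)$. So $\varphi=\min(\max(b-a,0),h)$ is a
continuous, compactly supported function in $W^{1,2}(U)$. Its mollifications converge
uniformly and in $W^{1,2}$, so it can be used as a test function:
$$
\int|\nabla\varphi|^2=\int\nabla\varphi\cdot\nabla(b-a)
=\int\varphi\,\Delta a-\int\varphi\,\Delta b\le h\mu-\int\varphi\,\Delta b .
$$
Dividing by $h$ and letting $h\to0$ gives the first assertion. For $k\ge1$ the Sobolev and
H\"older inequalities give
$$
\|\varphi\|_{L^{2k}}\le C_k\|\nabla\varphi\|_{L^{2k/(k+1)}}
\le C_k|G|^{1/(2k)}(h\mu)^{1/2}.
$$
As $\varphi=h$ on $\{b-a>h\}$, this proves the second assertion for $k\ge1$. For $k<1$,
combine the case $k=1$ with the trivial case $k=0$.
\end{proof}

\begin{lem}
Let $Y\ge0$ be bounded and nonincreasing on $(0,\infty)$. Assume that for some $A,a,b>0$,
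some $0<\vartheta<1$, and all $s,h>0$,
$$
Y(s+h)\le Ah^{-a}Y(s)^{\vartheta}\quad\text{and}\quad Y(s+h)\le Ah^{-b}Y(s)^{4/3}.
$$
Then $Y(S)=0$ for some $S$ depending only on $A,a,b,\vartheta$.
\end{lem}

\begin{proof}
Iterating $Y(2^{-j})\le A2^{a(j+1)}Y(2^{-j-1})^\vartheta$ and using that $Y$ is bounded,
we find $Y(1)\le Y_1:=\prod_{j\ge0}(A2^{a(j+1)})^{\vartheta^j}<\infty$. Define $L$ by
$L^b=2^{4b}AY_1^{1/3}$, and let $s_j=1+L(1-2^{-j})$. By induction the second inequality
gives $Y(s_j)\le2^{-3bj}Y_1$. Hence $Y(1+L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Suppose first that $q=1$. Put $w=v+h(|z|^2/R^2-1)$ and $G=\{w>u\}\subset\{v>u\}$. On $G$
we have $(dd^cw)^n\ge c\,\kappa h^{n-1}dV$, so the comparison principle gives
$c\,\kappa h^{n-1}|G|\le|G|$. If $c\,\kappa h^{n-1}>1$, the open set $G$ is therefore
empty, and $v-u\le h$.

Now let $q>1$. Fix $s,h>0$ and write $E=E_{s+h}$. We first choose the direction of the
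slices. Let $H(z)$ be the density of the absolutely continuous part of the matrix of
measures $(4v_{j\bar k})$, and $H_e=\sum H_{j\bar k}e_j\bar e_k$. Then
$\Delta_ev\ge H_e\,dV$. For almost every $z\in E$ the matrix $H(z)$ is semipositive with
trace at least $\kappa$, so $H_e(z)\ge(\kappa/n)|\langle e,\nu\rangle|^2$ for a unit
eigenvector $\nu$ of $H(z)$. The function $e\mapsto|\langle e,\nu\rangle|^{-1}$ is
integrable on the unit sphere of $\C^n$. Averaging over $e$, we find a direction for which
$$
\int_EH_e^{-1/2}\,dV\le C\kappa^{-1/2}|E|.
$$

Slice in this direction, write $\mu=\mu_{s+h}$, and let $r\ge1$. We apply Lemma 1.3 on
each slice to $u$ and $v-s-h$, with $k=(r-1)/3$. Its first assertion gives
$$
\int_E\mu^{r-1}H_e\,dV\le\int_E\mu^{r-1}\,\Delta_ev\le\int\mu^r\,dV(z').
$$
Its second assertion, H\"older's inequality and Lemma 1.2 then give
\begin{align*}
y(s+2h)^3&\le Ch^{1-r}\Big(\int_E\mu^{(r-1)/3}dV\Big)^3\\
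&\le Ch^{1-r}\Big(\int_E\mu^{r-1}H_e\,dV\Big)\Big(\int_EH_e^{-1/2}dV\Big)^2\\
&\le C\kappa^{-1}h^{1-nr}\,y(s)^{2+r/q}.
\end{align*}
The resulting inequality no longer involves $e$. Set $h_0=\kappa^{-1/(nq-1)}$ and
$Y(s)=h_0^{-nq}y(h_0s)$. Then, for all $s,h>0$,
$$
Y(s+2h)^3\le C(n,r,R)\,h^{1-nr}\,Y(s)^{2+r/q}.
$$
The choices $r=1$ and $r=2q$ give the two hypotheses of Lemma 1.4. Thus the open set
$E_{Sh_0}$ has measure zero for some $S=S(n,p,R)$, and so it is empty.
\end{proof}

\section{Increments along flows}

After a dilation, and after multiplying $u$ by a constant, we may and do assume in all the
proofs below that
$$
\operatorname{diam}\Om\le1,\qquad\|f\|_{p,\infty}\le1,\qquad u=u(\Om,\phi,f).
$$
We fix $0<\g<1$ with $\g\le2/(nq)$. The last condition is used only in the form
\begin{equation}\label{gam}
t^{(2-\g)/(nq-1)}\le t^\g\qquad(0<t\le1).
\end{equation}

Let $(T_\sigma)_{\sigma\in\C}$ be either a group of translations $T_\sigma z=z+\sigma e$,
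with $|e|=1$, or a group of homotheties $T_\sigma z=a+\exp(-\sigma)(z-a)$, with $a\in\Om$.
Its generator $X$ satisfies $|X|\le1$ on $\Om$. The next lemma turns a bound for the
increments of $u$ at scale $t$ into a bound at smaller scales. The reflection in its proof
is a version of the two-point argument of H.~Ishii and P.-L.~Lions [IL]. Penalized
translates of the solution also serve as comparison functions in [JLZ].

\begin{lem}
Let $0<t\le1$ and $\e\ge t^\g$. Let $D$ be an open set with $T_s(D)\subset\Om$ for
$0\le s\le t$, and let $W\ge0$ be continuous on $\overline D$, with $-W\in PSH(D)$. Assume
that
\begin{itemize}
\item[(i)] $u(T_tz)-u(z)\le\e$ for $z\in D$;
\item[(ii)] $u(T_sz)-u(z)\le W(z)$ for $z\in\partial D$ and $0\le s\le t$.
\end{itemize}
Then, with $C_0=C_0(n,p)$,
$$
u(T_sz)-u(z)\le2\e s/t+W(z)+C_0t^\g\qquad(z\in D,\ 0\le s\le t).
$$
\end{lem}

\begin{proof}
Put $P(s)=\e(2s/t-s^2/t^2)$ and
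$$
v(z)=\max_{0\le s\le t}\,[u(T_sz)-P(s)].
$$
This function is continuous on $\overline D$ and psh in $D$. Let $z$ range over a compact
subset of $D\cap\{v>u\}$. Since $P(0)=0$ and $P(t)=\e$, hypothesis (i) shows that the
maximizing values of $s$ stay in a compact subset of $(0,t)$. For such a pair $(z,s)$ and
for $|\sigma|$ uniformly small, we may use $s-2\re\sigma$ as a competitor at the point
$T_\sigma z$:
$$
v(T_\sigma z)\ge u(T_{s-\bar\sigma}z)-P(s-2\re\sigma).
$$
The first term on the right is subharmonic in $\sigma$. Taking means over $|\sigma|=r$
gives
$$
\frac1{2\pi}\int_0^{2\pi}v(T_{r\exp(i\theta)}z)\,d\theta-v(z)\ge\frac{2\e r^2}{t^2}.
$$
Divided by $r^2$, the left side tends to $\sum v_{j\bar k}X_j\overline{X_k}$ as $r\to0$,
in the sense of distributions. Since $v$ is psh and $|X|\le1$, we conclude that
$\Delta v\ge8\e/t^2\ge t^{\g-2}$ on $\{v>u\}$.

The psh function $v-W$ therefore satisfies $\Delta(v-W)\ge t^{\g-2}$ on $\{v-W>u\}$, and
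$v-W\le u$ on $\partial D$ by (ii). Theorem 1.1 and \eqref{gam} give $v-W-u\le C_0t^\g$.
It remains to note that $P(s)\le2\e s/t$.
\end{proof}

We shall iterate such estimates as follows.

\begin{lem}
Let $\omega$ be nondecreasing on $(0,1]$, and let $\beta>\g$, $A,K\ge1$, $0\le\tau\le1$.
Assume that $\omega(1)\le K$ and that, for all $t\in(0,1]$ with $t\ge\tau$, all $M\ge1$
and all $0<\lambda<1$,
$$
\omega(t)\le Mt^\g\ \Longrightarrow\ \omega(\lambda t)\le(A\lambda^\beta M+K)\,t^\g .
$$
Then $\omega(t)\le C(A,\beta,\g)\,K\,(t+\tau)^\g$ on $(0,1]$.
\end{lem}

\begin{proof}
Take $\lambda$ with $A\lambda^{\beta-\g}=1/2$, and $M=2K\lambda^{-\g}$. By induction,
$\omega(\lambda^j)\le M\lambda^{j\g}$ whenever $\lambda^j\ge\tau$. Now choose $j$ with
$\lambda^{j+1}<\max(t,\tau)\le\lambda^j$.
\end{proof}

As a first consequence, H\"older continuity propagates inward from the boundary of any
open set. For $f=0$ this is the translation argument of J.~Walsh [W].

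\begin{pro}
Let $G\subset\Om$ be open, $K\ge1$ and $0\le\tau\le1$. Assume that
$|u(z)-u(\zeta)|\le K(|z-\zeta|+\tau)^\g$ for all $\zeta\in\partial G$,
$z\in\overline G$. Then
$$
|u(w)-u(z)|\le C(n,p,\g)\,K\,(|w-z|+\tau)^\g\qquad(z,w\in\overline G).
$$
\end{pro}

\begin{proof}
Let $\omega$ be the modulus of continuity of $u$ on $\overline G$, so that
$\omega(1)\le4K$. Suppose $\omega(t)\le Mt^\g$ with $\tau\le t\le1$ and $M\ge1$. Fix a
unit vector $e$, and let $D$ be the open set of points $z$ such that the segment
$[z,z+te]$ lies in $G$.

If $z\in\overline G\setminus D$, this segment meets $\partial G$. Hence
$u(z+se)-u(z)\le4Kt^\g$ whenever $0\le s\le t$ and $z+se\in\overline G$. This covers all
$z\in\partial D$ and all $s\in[0,t]$, so Lemma 2.1 applies in $D$ with $\e=Mt^\g$ and
$W=4Kt^\g$. Altogether $\omega(\lambda t)\le(2\lambda M+4K+C_0)t^\g$, and Lemma 2.2
concludes the proof.
\end{proof}

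\section{Interior estimates}

In this section we prove Theorem A. We normalize further so that $[\phi]_\g\le1$. Then
$\osc u\le C$ by \eqref{osc}, and we have to show that
\begin{equation}\label{goal}
u(w)-u(z)\le C\,\delta(z)^{-\g}|w-z|^\g\qquad(z\in\Om,\ w\in\Ob).
\end{equation}
Constants depend only on $\Om$, $p$, $\g$, unless otherwise indicated.

The idea is that $u$ may decrease quickly as one moves inward from the boundary, but cannot
increase quickly. A one-sided bound in a cone of directions is enough, by the following
Phragm\'en-Lindel\"of lemma. For $|\nu|=1$ and $0<\theta<\pi/2$, consider the closed convex
cone
$$
\Gamma(\nu,\theta)=\{\xi\in\C^n:\re\langle\xi,\nu\rangle\ge|\xi|\cos\theta\}.
$$

\begin{lem}
Assume that $\g(\pi-\theta)<\pi/2$. Let $G$ be a bounded open set disjoint from
$\Gamma(\nu,\theta)$, let $h\in PSH(G)\cap\cC^0(\overline G)$, and let $A,\tau\ge0$. If
$h(\xi)\le A(|\xi|+\tau)^\g$ on $\partial G$, then
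$h(\xi)\le C(\g,\theta)\,A\,(|\xi|+\tau)^\g$ in $G$.
\end{lem}

\begin{proof}
Fix $\xi\in G$ and let $b=|\xi|/\sin\theta$. The cone contains $\xi+b\nu$, hence also
$\xi+(b+\sigma)\nu$ whenever $|\arg\sigma|\le\theta$. So the bounded open set
$$
G'=\{\sigma\in\C:\xi+(b-\sigma)\nu\in G\}
$$
lies in the sector $|\arg\sigma|<\pi-\theta$. There $\re\sigma^\g\ge c|\sigma|^\g$, with
$c=\cos(\g(\pi-\theta))>0$. On $\partial G'$ we thus have
$$
h(\xi+(b-\sigma)\nu)\le A(|\xi|+b+\tau)^\g+Ac^{-1}\re\sigma^\g .
$$
By the maximum principle this inequality also holds at $\sigma=b\in G'$.
\end{proof}

If $\partial\Om$ is Lipschitz, there are $\theta\in(0,\pi/2)$, $r_0\in(0,1)$ and cones
$\Gamma_\zeta=\Gamma(\nu_\zeta,\theta)$, for $\zeta\in\partial\Om$, such that
\begin{equation}\label{cone}
z\in\Ob,\quad|z-\zeta|\le r_0,\quad\xi\in\Gamma_\zeta,\quad0<|\xi|\le r_0
\quad\Longrightarrow\quad z+\xi\in\Om .
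\end{equation}
If $\partial\Om$ is $\cC^1$, then $\theta$ can be taken arbitrarily close to $\pi/2$. In
both cases (a) and (b) we can therefore fix $\theta$ and $r_0$ so that \eqref{cone} holds
and $\g(\pi-\theta)<\pi/2$.

For $\zeta\in\partial\Om$, let $G=\{\xi:|\xi|<r_0,\ \zeta+\xi\in\Om\}$. By \eqref{cone},
$G$ is disjoint from $-\Gamma_\zeta$. In case (c) we take $r_0=1$; then $G$ lies in an open
half-space bounded by a hyperplane through $0$, so it misses a cone with $\theta$ as close
to $\pi/2$ as we wish. On $\partial G$ we have $u(\zeta+\xi)-u(\zeta)\le C|\xi|^\g$, because
either $\zeta+\xi\in\partial\Om$ or $|\xi|=r_0$. In all three cases, Lemma 3.1 and the bound
on $\osc u$ give a constant $K\ge1$ with
\begin{equation}\label{up}
u(w)-u(\zeta)\le K|w-\zeta|^\g\qquad(\zeta\in\partial\Om,\ w\in\Ob).
\end{equation}

\begin{proof}[Proof of Theorem A in case {\rm(c)}]
The homotheties $T_s$, $s\ge0$, with centre $a\in\Om$ map $\Om$ into itself, and
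$|T_sz-z|\le s$. Let $\omega(t)$ be the supremum of $u(T_sz)-u(z)$ over $z\in\Om$ and
$0\le s\le t$. If $\omega(t)\le Mt^\g$ with $M\ge1$, then by \eqref{up} we can apply
Lemma 2.1 with $D=\Om$, $\e=Mt^\g$ and $W=Kt^\g$. Lemma 2.2 now gives $\omega(t)\le Ct^\g$
for $t\le1$, uniformly in $a$.

If $0<|w-z|\le\delta(z)/4$, choose $a=z+\frac{\delta(z)}{2}\frac{w-z}{|w-z|}$. Then
$w=T_sz$ with $s\le4|w-z|/\delta(z)$, and \eqref{goal} follows. For larger $|w-z|$ it
follows from $\osc u\le C$.
\end{proof}

In cases (a) and (b) there may be no flow that preserves $\Om$, and we only have the local
translations \eqref{cone}. Fix $0<\tau<1$. For $\zeta\in\partial\Om$ and $z\in\Ob$ with
$|z-\zeta|\le r_0$, set
$$
I_\zeta(z)=\sup_{\xi\in\Gamma_\zeta,\ |\xi|\le r_0}\frac{u(z+\xi)-u(z)}{(|\xi|+\tau)^\g}.
$$
The role of $\tau$ is to ensure that $0\le I_\zeta\le C\tau^{-\g}$; no other constant will
depend on it. For a number $0<\ell<r_0/4$ to be chosen later, let
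$$
M=1+\sup\{I_\zeta(z):\zeta\in\partial\Om,\ z\in\Ob,\ |z-\zeta|\le2\ell\}.
$$
We first show that $M$ controls the increments of $u$ in all directions.

\begin{lem}
There is $C_1\ge1$, independent of $\ell$ and $\tau$, such that
$$
u(w)-u(z)\le C_1\big(M+\ell^{-\g}+\delta(z)^{-\g}\big)(|w-z|+\tau)^\g
\qquad(z\in\Om,\ w\in\Ob).
$$
\end{lem}

\begin{proof}
Since $\osc u\le C$, we may assume that $|w-z|<\min(\ell,\delta(z))$.

If $\delta(z)\le2\ell$, let $\zeta$ be a boundary point nearest to $z$. Apply Lemma 3.1 to
$h(\xi)=u(z+\xi)-u(z)$ on $B(0,\delta(z))\setminus\Gamma_\zeta$, and use the definition of
$M$ on $\Gamma_\zeta$ itself. For $|w-z|\le\delta(z)$ this gives
\begin{equation}\label{fine}
u(w)-u(z)\le C\big(M+\delta(z)^{-\g}\osc_{B(z,\delta(z))}u\big)(|w-z|+\tau)^\g,
\end{equation}
which proves the lemma at all such points $z$.

If $\delta(z)>2\ell$, then $z$ and $w$ lie in $G=\{x\in\Om:\delta(x)>\ell\}$. This set
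satisfies the hypothesis of Proposition 2.3 with constant $C(M+\ell^{-\g})$. Indeed, let
$x\in\partial G$ and $x'\in\overline G$. Either $\delta(x')\le2\ell$, and the first case
applies at both $x$ and $x'$, or $|x-x'|\ge\ell$. The proposition gives the result.
\end{proof}

Condition (D) enters through the next lemma. It says that a large value of $I_\zeta$ near
the boundary forces a much larger value close by.

\begin{lem}
For every $L\ge1$ there is $C_L$, independent of $\tau$, with the following property. If
$\zeta\in\partial\Om$, $z\in\Om$, $r=C_L\,\chi(\delta(z))$ and $|z-\zeta|+r\le r_0$, then
$$
I_\zeta(z)\le C_L+\frac1L\,\sup_{\Om\cap B(z,r)}I_\zeta .
$$
\end{lem}

\begin{proof}
Define $\lambda\in(0,1)$ by $6\lambda^{1-\g}=1/L$. We shall take $C_L\ge\lambda^{-1/2}$.
Put $D=\Om\cap B(z,r)$ and $S=\sup_DI_\zeta$. Fix a unit vector $e\in\Gamma_\zeta$ and
$0\le s\le r_0$, and let $t=(s+\tau)/\lambda$. If $t>r_0$, then
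$$
u(z+se)-u(z)\le\osc u\le C(\lambda r_0)^{-\g}(s+\tau)^\g .
$$

Assume now that $t\le r_0$. We apply Lemma 2.1 to the translations in the direction $e$,
which is allowed by \eqref{cone}, with
$$
\e=2(S+1)t^\g,\qquad W(x)=Kt^\g+\frac{\e}{r^2}\big(|x-z|^2-\rho(x)\big).
$$
By (D), $W\ge0$ and $-W$ is psh. Since $\tau\le t$, we have $u(x+s'e)-u(x)\le\e$ for all
$0\le s'\le t$ and $x\in D$, hence for $x\in\overline D$ by continuity. This gives (i). It
also gives (ii) at the points with $|x-z|=r$, where $W\ge\e$. The remaining points of
$\partial D$ lie on $\partial\Om$, and there (ii) follows from \eqref{up}.

At the centre, $-\rho(z)\le\chi(\delta(z))^2\le\lambda r^2$, so
$W(z)\le Kt^\g+\lambda\e$. As $s\le\lambda t$, Lemma 2.1 yields
$$
u(z+se)-u(z)\le3\lambda\e+(K+C_0)t^\g
=\Big(\frac{S+1}{L}+\frac{K+C_0}{\lambda^{\g}}\Big)(s+\tau)^\g .
$$
The two cases together prove the lemma, for $C_L$ large enough.
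\end{proof}

\begin{proof}[Proof of Theorem A in cases {\rm(a)} and {\rm(b)}]
Take $L=32C_1$. By (D), the sum
$$
\sum_{k\ge0}\chi(2^{1-k}\ell)\le\frac1{\log2}\int_0^{4\ell}\chi(t)\,\frac{dt}{t}
$$
tends to $0$ with $\ell$. So we can fix $\ell$, independently of $\tau$, such that
\begin{equation}\label{dini}
2\ell+C_L\sum_{k\ge0}\chi(2^{1-k}\ell)\le r_0 .
\end{equation}
We claim that $M\le\max(\ell^{-\g},4C_L,4K)$.

Suppose not. Then there are $\zeta\in\partial\Om$ and $z_0\in\Ob$ with
$|z_0-\zeta|\le2\ell$ and $I_\zeta(z_0)\ge M/2$. By \eqref{up} we have $I_\zeta\le K$ on
$\partial\Om$, so $z_0\in\Om$. Keeping $\zeta$ fixed, we construct points $z_k\in\Om$ such
that
$$
I_\zeta(z_k)\ge(8C_1)^k\,\frac M2,\qquad\delta(z_k)\le2^{1-k}\ell,\qquad
|z_k-\zeta|\le2\ell+C_L\sum_{j<k}\chi(2^{1-j}\ell).
$$
These conditions hold for $k=0$. If they hold for $k$, then Lemma 3.3 applies at $z_k$ by
\eqref{dini}. Since $I_\zeta(z_k)\ge2C_L$, the supremum in that lemma is at least
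$L\,I_\zeta(z_k)/2$. Hence there is $z_{k+1}\in\Om$ with
$$
|z_{k+1}-z_k|\le C_L\,\chi(2^{1-k}\ell),\qquad I_\zeta(z_{k+1})\ge8C_1I_\zeta(z_k).
$$
This gives the first and third conditions. For the second, Lemma 3.2 and $\ell^{-\g}\le M$
give
$$
C_1\,8^{k+1}M/2\le I_\zeta(z_{k+1})\le C_1\big(2M+\delta(z_{k+1})^{-\g}\big).
$$
Thus $\delta(z_{k+1})^{-\g}\ge2^{k+1}M\ge2^{k+1}\ell^{-\g}$, and so
$\delta(z_{k+1})\le2^{-k-1}\ell$.

The construction never stops, and $I_\zeta(z_k)\to\infty$. This contradicts
$I_\zeta\le C\tau^{-\g}$ and proves the claim. So $M$ is bounded independently of $\tau$,
and letting $\tau\to0$ in Lemma 3.2 gives \eqref{goal}.
\end{proof}

\begin{rem}
In cases (a) and (b), suppose also that $u\in Lip_\beta(\Ob)$ for some $\beta\le\g$. Then
$$
|u(w)-u(z)|\le C(1+[u]_\beta)\,\min(\delta(z),\delta(w))^{\beta-\g}\,|w-z|^\g
\qquad(z,w\in\Om).
$$
To bound $u(w)-u(z)$, use $u\in Lip_\beta$ if $|w-z|>\delta(z)$, use \eqref{goal} if
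$\delta(z)>2\ell$, and otherwise let $\tau\to0$ in \eqref{fine}.
\end{rem}

\section{Barriers and boundary estimates}

We now prove Theorem B. To use Theorem 1.1 near the boundary we need barriers with a large
Laplacian. We obtain them by gluing functions of $\delta$ at dyadic scales, a device
familiar from the construction of psh exhaustions in [De] and [H].

\begin{lem}
For $0<\beta<\eta(\Om)$ there is $b_\beta\in PSH(\Om)\cap\cC^0(\Ob)$ with
$$
\delta^\beta\le-b_\beta\le C\delta^\beta\quad\text{and}\quad
\Delta b_\beta\ge\delta^{\beta-2}\quad\text{in }\Om .
$$
\end{lem}

\begin{proof}
Choose $\eta>\beta$ and a continuous psh function $\rho_0$ with
$\delta^\eta\le-\rho_0\le A\delta^\eta$. Then $\Om$ is pseudoconvex, so $-\log\delta$ and
$1/\delta$ are psh by Oka's theorem. Since $\delta$ is Lipschitz with $|\nabla\delta|=1$
almost everywhere,
$$
\Delta(1/\delta)=\delta^{-1}\Delta(-\log\delta)+\delta^{-3}|\nabla\delta|^2\ge\delta^{-3}.
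$$
Define $\lambda\in(0,1)$ by $A\lambda^\eta=1/2$, and let $N=2/\lambda$. For $0<t\le1$ put
$$
w_t=\left\{\begin{array}{ll}
Nt^{-\eta}\rho_0&\text{where }\delta\le\lambda t,\\
\max(t/\delta-N,\ Nt^{-\eta}\rho_0)&\text{where }\delta>\lambda t.
\end{array}\right.
$$
Where $\delta=\lambda t$ we have $t/\delta-N=-N/2\le Nt^{-\eta}\rho_0$, so $w_t$ is
continuous and psh. Moreover
$$
-N\min(1,A(\delta/t)^\eta)\le w_t\le0\ \text{ in }\Om,\qquad
w_t=t/\delta-N\le-1\ \text{ where }\delta>t .
$$
Let $t_j=2^{-j}$ and $b=\sum_{j\ge0}t_j^\beta w_{t_j}$. The series converges uniformly, and
splitting it at $t_j=\delta$ gives $b\ge-C\delta^\beta$. The open sets
$\{t_j<\delta<4t_j\}$ cover $\Om$, and on each of them $b\le-t_j^\beta$ and
$\Delta b\ge t_j^{\beta+1}\delta^{-3}$. So a multiple of $b$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem B]
The condition is clearly necessary. Conversely, let $\Phi\in PSH(\Om)\cap Lip_\g(\Ob)$
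extend $\phi$. The domain is hyperconvex, so $u=u(\Om,\phi,f)$ and $u_0=u(\Om,0,f)$ exist.

We first show that $u_0\ge-C\delta^\g$. Fix $\g<\beta<\eta(\Om)$, and let $\omega(t)$ be
the supremum of $-u_0$ on $\{\delta\le t\}$. Suppose $\omega(t)\le Mt^\g$, with $M\ge1$ and
$t\le1$. On $D=\{z\in\Om:\delta(z)<t\}$ the function $v=Mt^{\g-\beta}b_\beta$ satisfies
$\Delta v\ge t^{\g-2}$, and $v\le u_0$ on $\partial D$. By Theorem 1.1 and \eqref{gam},
$u_0\ge v-Ct^\g$ in $D$. Hence $\omega(\lambda t)\le(C\lambda^\beta M+C)t^\g$, and
Lemma 2.2 gives the assertion. By the comparison principle,
$$
u\ge\Phi+u_0\ge\Phi-C\delta^\g .
$$

Next let $\zeta\in\partial\Om$. In $\Om$ we have $\Delta|z-\zeta|^\g\le2n\,\delta^{\g-2}$,
so $|z-\zeta|^\g-2n\,b_\g$ is superharmonic. As $u$ is subharmonic,
$$
u(z)\le\phi(\zeta)+[\phi]_\g\big(|z-\zeta|^\g-2n\,b_\g(z)\big).
$$
The two bounds give $|u(z)-u(\zeta)|\le C|z-\zeta|^\g$ for $\zeta\in\partial\Om$ and
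$z\in\Ob$, where $C$ now also depends on $[\Phi]_\g$. Proposition 2.3, with $G=\Om$ and
$\tau=0$, finishes the proof.
\end{proof}

\begin{rem}
A similar series shows that a smooth pseudoconvex domain of finite type satisfies (D). By
D.~Catlin [Ca], each boundary point has a neighbourhood $U$ with the following property,
for some $c,\e>0$: for all small $t$ there is a smooth psh function $\psi$ on $U\cap\Om$
with $|\psi|\le1$ and $dd^c\psi\ge ct^{-\e}dd^c|z|^2$ where $\delta<4t$. For a cut-off
function $\varphi$ supported in $U$, the Cauchy-Schwarz inequality gives
$$
dd^c(\varphi^2\exp\psi)\ge\varphi^2\exp(\psi)\,dd^c\psi-C\,dd^c|z|^2.
$$
Sum over a finite cover, add a multiple of $|z|^2$, and normalize. This gives
$\psi_t\in PSH(\Om)$, with $-2\le\psi_t\le-1$, satisfying a Hessian bound of the same form
on $\{\delta<4t\}$; for $t$ bounded below, $|z|^2$ alone suffices. By [DF] we have
$\rho_0$ and $\eta>0$ as in the proof of Lemma 4.1. For $0<\beta<\min(\e,\eta)$, a multiple
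of $\sum_jt_j^\beta\max(\psi_{t_j},2t_j^{-\eta}\rho_0)$ satisfies (D) with
$\chi(t)=Ct^{\beta/2}$, since the maximum equals $\psi_{t_j}$ where $\delta>t_j$.
\end{rem}

We end with examples showing that the exponents in Theorem A are optimal. The obstruction
at $2/(nq)$ is known (see [GKZ] and [P]). The version below, modelled on the examples of
X.-J.~Wang [Wa], works in every domain.

\begin{exa}
Let $0\in\Om$ and $2/(nq)<\beta<1$. For an integer $a\ge1$, the psh function
$u=(|z_1|^2+|z'|^{2a})^{\beta/2}$ is smooth away from $0$, so its boundary values are
smooth. Being bounded, it has no Monge-Amp\`ere mass at $0$. The dilation
$(z_1,z')\mapsto(tz_1,t^{1/a}z')$ multiplies $u$ by $t^\beta$ and volumes by $t^N$, where
$N=2+2(n-1)/a$. It therefore multiplies the density $f$ of $(dd^cu)^n$ by $t^{n\beta-N}$.
So $f\in L^p(\Om)$ when $n\beta>N/q$, which holds for large $a$. But
$u(z_1,0)=|z_1|^\beta$.
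\end{exa}

\begin{exa}
Let $0<\alpha<1$. If $0\in\Om$, the function $|z_1|^\alpha$ solves the homogeneous equation
with boundary values in $Lip_\alpha$, and its interior exponent is exactly $\alpha$. In the
unit ball, $u=-(1-\re z_1)^{\alpha/2}$ also solves the homogeneous equation, with boundary
values $-2^{-\alpha/2}|z-(1,0)|^\alpha$. It shows that the exponent $\alpha/2$ on $\Ob$
cannot be improved, and neither can the power of $\delta$ in Remark 3.4 (with
$\beta=\alpha/2$).
\end{exa}

\begin{exa}
Let $1/2<\beta<1$ and $U(z_1)=|z_1|^\beta\cos(\beta\arg z_1)$, where $|\arg z_1|\le\pi$.
This function belongs to $Lip_\beta$ and is harmonic off the half-line $(-\infty,0]$. Near
a point of $(-\infty,0)$ it is the maximum of two harmonic functions. As the origin is
removable, $U$ is subharmonic on $\C$. Put
$$
\rho=U(z_1)+|z|^2-1,\qquad\Om=\{\rho<0\}.
$$
If $\rho(\zeta)=0$, the derivative of $t\mapsto\rho(t\zeta)$ at $t=1$ is
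$\beta+(2-\beta)|\zeta|^2>0$. So $\Om$ is a bounded domain, star-shaped about $0$, and
$\rho$ shows that it satisfies (D).

To see that $\partial\Om$ is Lipschitz, it suffices to check that near each boundary point
$\zeta$, the function $\rho$ is strictly increasing along an open cone of directions. If
$\zeta_1\neq0$, then $\rho$ is Lipschitz near $\zeta$, and the directions close to $\zeta$
will do. If $\zeta_1=0$, take directions $\xi$ close to $(1,0)$. Since
$(1-\beta)\pi<\pi/2$, the derivative of $U$ along $\xi$ is
$\beta\re(z_1^{\beta-1}\xi_1)\ge c|z_1|^{\beta-1}$, which dominates that of $|z|^2$ near
$\zeta$.

Now $u=U(z_1)$ solves $MA(\Om,1-|z|^2,0)$. The data are smooth, yet at the interior point
$0$ the function $u$ has no H\"older exponent larger than $\beta$. Thus the bound $1/2$ in
case (b) cannot be raised. If we take instead $U=|z_1|^\beta$ with any $0<\beta<1$, we get
a domain satisfying (D) whose boundary is locally a H\"older graph, and on which the same
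data give the interior exponent $\beta$.
\end{exa}

\end{document}
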